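# Flows on trees and the exact strength of the Besicovitch–Davies–Howroyd theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every analytic set of positive Hausdorff measure in a complete separable metric space has a compact subset of positive finite measure. We determine the strength of this theorem. For compact sets it is equivalent to $\mathsf{ACA}_0$, and one Turing jump is necessary and sufficient to find the subset. This solves two problems of Gruner and Reimann. For analytic sets it is equivalent to $\mathsf{ATR}_0$, and so is its restriction to $G_\delta$ subsets of Cantor space.

## 1. Introduction

Besicovitch [Be] proved that a closed Euclidean set of infinite $s$-dimensional Hausdorff measure $\mathcal H^s$ has a closed subset of positive finite measure. Davies [D1] extended this to analytic sets, and Howroyd [H] to analytic subsets of all complete separable metric spaces. The best previous results on the logical strength of these theorems concern Cantor space.

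* Kjos-Hanssen and Reimann [KR] raised the problem of determining the exact strength of the Besicovitch–Davies theorem. They showed that a $\Sigma^1_1$ set of positive measure has a closed subset of positive measure coded in any basis for $\Sigma^1_1$, and so one computable from Kleene's $\mathcal O$. They also found a $\Pi^0_2$ set for which every such code computes all hyperarithmetic sets. These results do not identify the axioms needed to prove the theorem.
* Gruner and Reimann [GR] proved Besicovitch's theorem for closed subsets of Cantor space in $\mathsf{ACA}_0$, with a solution computable from one jump. Their lower bound is $\mathsf{WWKL}_0$, or $\mathsf{WKL}_0$ if more structure is required of the subset. They state two open problems: whether the theorem is equivalent to $\mathsf{ACA}_0$, and to find a good upper bound for arbitrary compact metric spaces.

We prove the following. The coding conventions are in Section 2.

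**Theorem 1.**

(a) $\mathsf{ACA}_0$ proves the following for all $s>0$. Every closed set $F$ of positive $\mathcal H^s$-measure in a compact metric space $X$ has a closed subset $E$ of positive finite measure. If $F$ has infinite measure, the measure of $E$ can be made arbitrarily large. A code for $E$ is computable from the Turing jump of the code for $(X,F,s)$.

(b) Fix a rational $s\in(0,1)$. Over $\mathsf{RCA}_0$, the statement "every pruned binary tree of infinite $\mathcal H^s$-measure has a subtree of positive finite measure" implies $\mathsf{ACA}_0$. Moreover, there is a computable pruned tree $T$ of infinite measure such that every code for a closed subset of $[T]$ of positive finite measure computes $0'$.

**Theorem 2.** Fix a rational $s\in(0,1)$ in (iii) and (iv). The following are equivalent over $\mathsf{WKL}_0$.

(i) $\mathsf{ATR}_0$.

(ii) For every $s>0$, every analytic set of positive $\mathcal H^s$-measure in a complete separable metric space has a compact subset of positive finite measure.

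(iii) If $A\subseteq2^{\mathbb N}$ is analytic and $\mathcal H^s(A)>a\ge0$, then $a<\mathcal H^s(E)<\infty$ for some closed $E\subseteq A$.

(iv) Every $G_\delta$ subset of $2^{\mathbb N}$ of infinite $\mathcal H^s$-measure has a closed subset of positive finite measure.

**Method and credit.** We start from the idea of Pauly and Fouché [PF]. They classified Frostman's lemma on $[0,1]$ by treating measures as flows through a tree with capacities, searching the compact space of flows, and concentrating flows. To handle general metric spaces, we let nearby nodes *share* a capacity and prove a concentration lemma for such flows (Lemma 4).

The perturbation in that lemma adapts Howroyd's extreme point argument, and its iteration resembles the Baire category argument of [GR]. Section 5 uses ideas from Choquet's capacitability theorem and Davies's increasing sets lemma ([D2]; see [F, §471]). Section 6 combines sparse coding, as in [KR] and in Shmerkin's construction in [PF], with the set-theoretic idea that covers of null sets yield dominating functions (see [Ba]).

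## 2. Conventions

We follow Simpson [S]. "Almost all" means all but finitely many. We use these standard facts.

* $\mathsf{ACA}_0$ proves König's lemma. It also proves that sequences in countable products of finite sets or compact intervals have convergent subsequences. A fixed arithmetical formula selects such a subsequence.
* Provably in $\mathsf{ACA}_0$, nonemptiness of a $\Pi^0_1$ subset of the Hilbert cube is a $\Pi^0_1$ condition. Decreasing sequences of nonempty closed subsets have a common point, and continuous functions attain maxima on nonempty closed subsets.
* Over $\mathsf{RCA}_0$, $\mathsf{ACA}_0$ is equivalent to the existence of ranges of injections [S, III.1.3].
* Over $\mathsf{RCA}_0$, $\mathsf{ATR}_0$ is equivalent to the following statement: if each tree in a sequence $(S_i)$ has at most one path, then $\{i:S_i\text{ has a path}\}$ exists [S, V.5.2].

**Measure.** Let $X$ be a complete separable metric space with countable dense set $D$. Balls $B(p,r)$ are open, with $p\in D$ and $r$ rational. A finite or infinite sequence of balls has *weight* $\sum r_i^s$ and *mesh* $\sup r_i$.

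A set is *null* if it has covers of arbitrarily small weight, and has *positive measure* otherwise. It has *finite measure* if, for some $M$, it has covers of weight at most $M$ and arbitrarily small mesh. Otherwise it has *infinite measure*. The inequality $\mathcal H^s(A)>a$ means that, for some $b>a$, all covers of sufficiently small mesh have weight at least $b$.

Using balls changes $\mathcal H^s$ by at most a constant factor. In $2^{\mathbb N}$, in particular in Theorem 2(iii), we use the exact normalization by cylinders $[\sigma]$ of weight $2^{-s|\sigma|}$.

In $\mathsf{RCA}_0$ an infinite tree may have no path. In Theorem 1(b) we therefore follow [GR] and measure a binary tree $S$ using *cuts* as covers. A cut at level $L$ is a finite set of strings of length at most $L$ that contains an initial segment of every member of the level $S_L$. Over $\mathsf{WKL}_0$ the two definitions agree.

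The base theory in Theorem 2 cannot be $\mathsf{RCA}_0$. In the $\omega$-model of computable sets, all of $2^{\mathbb N}$ is null, so (iv) holds vacuously.

**Schemes.** A *scheme* is a tree $T\subseteq\mathbb N^{<\mathbb N}$ with labels $x_\sigma\in D$ on its nonempty nodes, such that
$$d(x_\sigma,x_\tau)\le2^{-|\sigma|}\qquad(\sigma\subseteq\tau).$$
A path $z$ determines the point $\pi(z)=\lim_n x_{z|n}$, and $d(\pi(z),x_{z|n})\le 2^{-n}$. Write $\pi[T]$ for the set of these points.

For $g\in\mathbb N^{\mathbb N}$, let $T^g=\{\sigma\in T:\sigma(i)\le g(i)\text{ for all }i<|\sigma|\}$. A scheme is *bounded* if it comes with a $g$ such that $T=T^g$. In that case $\mathsf{ACA}_0$ proves, by König's lemma, that $\pi[T]$ is compact and has the closed code
$$\{x:\forall n\ge1\ \exists\sigma\in T_n\ \ d(x,x_\sigma)\le2^{-n}\}.$$

A closed subset $F$ of a compact space is $\pi[T]$ for a bounded scheme computable from the data. Indeed, take finite $2^{-i-3}$-nets $N_i\subseteq D$. The nodes are the sequences $(q_1,\dots,q_n)$ with $q_i\in N_i$, labelled by $q_n$, that satisfy two conditions:

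* For $i<j$, a fixed rational $2^{-i-2}$-approximation to $d(q_i,q_j)$ is at most $2^{-i-1}$.
* In $n$ steps of computation we do not find $i\le n$ and a ball $B(p,r)$ listed in the complement of $F$ with $d(q_i,p)+2^{-i}<r$.

Likewise, every analytic set is $\pi[T]$ for some scheme. Its nodes consist of an initial segment of a fast Cauchy sequence from $D$ together with an initial segment of a witness in Kleene normal form.

## 3. Flows with shared capacities

This section takes place in $\mathsf{ACA}_0$.

A *cell of level* $n\ge1$ in a scheme $T$ is a set $C\subseteq T_n$ whose labels have pairwise distances less than $4\cdot2^{-n}$. Its weight is $w(C)=2^{-sn}$. A cell *covers* a node or path if it contains one of its initial segments.

A ball $B(p,r)$ *captures* a node $\rho$ if $d(x_\rho,p)+2^{-|\rho|}<r$. It then contains $\pi(z)$ for every path $z$ through $\rho$.

For the rest of this section, $T$ is bounded and $k\ge1$. A *flow* is a function $f:T\to[0,\infty)$ whose value at each node is the sum of its values at the children. The *value* of the flow is $f(\varnothing)$. It is *admissible* if
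$$f(C):=\sum_{\sigma\in C}f(\sigma)\le w(C)$$
for every cell $C$ of level at least $k$. Flows *up to level* $L$ are defined in the same way on the truncated tree.

**Lemma 1.** Suppose $\pi[T]$ has a cover of mesh at most $2^{-k}$ and weight at most $a$. Then some level of $T$ is covered by finitely many cells of level at least $k$ and total weight at most $2^sa$. Hence every admissible flow has value at most $2^sa$.

*Proof.* Replace each ball $B(p,r)$, where $2^{-n-1}<r\le2^{-n}$, by the cell $\{\tau\in T_n:d(x_\tau,p)<2^{1-n}\}$. These cells cover every path. By König's lemma, finitely many of them cover a whole level. Summing a flow over that level gives the last assertion. ∎

**Lemma 2.** Let $f$ be a flow up to level $L$ with value $c$. Let $\mathcal C$ be a family of cells with levels in $[m,L]$, each satisfying $f(C)\ge\theta w(C)$, where $\theta>0$. Then a finite family of balls of mesh at most $11\cdot2^{-m}$ and weight at most $11^sc/\theta$ captures all nodes of $T_L$ covered by $\mathcal C$.

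*Proof.* Go through $\mathcal C$ in order of nondecreasing level. Keep a cell unless one of its nodes extends or equals a node of a cell already kept. The kept cells cover disjoint subsets of $T_L$, so their total weight is at most $c/\theta$. For each kept cell $C'$, of level $n'$, choose $\sigma\in C'$ and take the ball $B(x_\sigma,11\cdot2^{-n'})$.

Suppose $\rho\in T_L$ is covered by $C\in\mathcal C$, of level $n$. There are a kept cell $C'$ of level $n'\le n$ and nodes $\tau\in C$, $\tau'\in C'$ with $\tau'\subseteq\tau$. Passing through the labels of $\rho,\ \rho|n,\ \tau,\ \tau',\ \sigma$ gives
$$d(x_\rho,x_\sigma)<(1+4+1+4)2^{-n'}.$$
So the ball of $C'$ captures $\rho$. ∎

**Lemma 3 (Frostman's lemma).** Let $c>0$. If every cover of $\pi[T]$ of mesh at most $11\cdot2^{-k}$ has weight at least $11^sc$, then there is an admissible flow of value $c$.

*Proof.* Fix $L\ge k$. Start with the zero flow, go through the nodes of $T_L$, and send as much flow to each as admissibility permits. Afterwards every node of $T_L$ is covered by a cell $C$ of level at least $k$ with $f(C)=w(C)$. Lemma 2 gives a cover of $\pi[T]$ of weight at most $11^sf(\varnothing)$, so $f(\varnothing)\ge c$. Scale the value down to $c$, and take a convergent subsequence as $L\to\infty$. ∎

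For finite $Z\subseteq T$, let $P(Z,c)$ be the set of admissible flows of value $c$ that vanish on $Z$. Being a cell is a $\Sigma^0_1$ condition. Thus $P(Z,c)$ is a $\Pi^0_1$ subset of $[0,c]^T$, relative to the data.

**Lemma 4 (concentration).** Suppose $P(Z,c)\ne\varnothing$, $0<c'<c$ and $m\ge k$. Then there are a finite $Z'\supseteq Z$, a level $L\ge m$ and a finite family $W$ of balls such that:

1. $P(Z',c')\neq\varnothing$;
2. $W$ has mesh at most $11\cdot2^{-m}$ and weight less than $3\cdot11^sc$;
3. $W$ captures every node of $T_L\setminus Z'$.

*Proof.* Choose $N>m$ with $|T_m|2^{-sN}<c-c'$. Choose $f\in P(Z,c)$ maximizing
$$Q(f)=\sum_{\rho\in T_N}f(\rho)^2 .$$
Call a cell *heavy* if its level is at least $m$ and $f(C)>w(C)/2$. Call a node *light* if no heavy cell covers it. The light nodes form a subtree, so the nonincreasing limit
$$f^\circ(\tau)=\lim_{L\to\infty}\sum\{f(\rho):\rho\in T_L\text{ light},\ \rho\supseteq\tau\}$$
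defines a flow $f^\circ\le f$. It vanishes on every heavy cell.

We claim that each node of $T_m$ has at most one extension $\rho\in T_N$ with $f^\circ(\rho)>0$. Suppose some node has two, $\rho$ and $\rho'$. Let $f_\rho$ and $f_{\rho'}$ be the parts of $f^\circ$ passing through them, normalized to have value $1$. Put
$$t=\min\{f^\circ(\rho),f^\circ(\rho')\},\qquad h=t(f_\rho-f_{\rho'}).$$
Then $|h|\le f^\circ$. So $f\pm h$ are flows of value $c$ that are bounded by $2f$ and vanish on $Z$.

These flows are admissible. The function $h$ vanishes on heavy cells and at all levels up to $m$. Every other cell satisfies $(f\pm h)(C)\le2f(C)\le w(C)$. But the average of $Q(f+h)$ and $Q(f-h)$ is $Q(f)+2t^2$, contradicting maximality. This proves the claim.

Singletons are cells, so the claim gives $f^\circ(\varnothing)\le|T_m|2^{-sN}<c-c'$. Choose $L\ge m$ such that the light nodes of $T_L$ carry total $f$-flow less than $c-c'$. Add these nodes to $Z$ to form $Z'$. Deleting the flow through them and scaling down proves (1). For (2) and (3), apply Lemma 2 with $\theta=1/2$ to $f$ and the heavy cells of level at most $L$. ∎

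**Proof of Theorem 1(a).** Let $F=\pi[T]$ have positive measure, with $T$ bounded. By Lemma 3 there are $k$ and a rational $c>0$ with $P(\varnothing,c)\ne\varnothing$. If $F$ has infinite measure, every $c$ works for a suitable $k$.

Put $c_j=c(1+2^{-j})/2$ and $Z_0=\varnothing$. Given $Z_j$, let $(Z_{j+1},L_j,W_j)$ be the first triple satisfying the conclusion of Lemma 4 for $Z_j$, $c_j$, $c_{j+1}$ and $m=k+j$. These triples are finite objects. Condition (1) is $\Pi^0_1$, and (2) and (3) are $\Sigma^0_1$. So the sequence is computable from one jump, and it is total by Lemma 4 and arithmetical induction. Put
$$E=F\cap\bigcap_j\ \bigcup_{B(p,r)\in W_j}\{x:d(x,p)\le r\}.$$
This closed set has a code computable from the jump. Doubling the radii in $W_j$ shows that it has finite measure.

The sets $P(Z_j,c/2)$ are nonempty, closed and decreasing, so they have a common element $f$. Let $T'$ consist of the nodes with no initial segment in $\bigcup_jZ_j$. Then $f$ is an admissible flow on $T'$, and $\pi[T']\subseteq E$ by (3). By Lemma 1, every cover of $\pi[T']$ of mesh at most $2^{-k}$ has weight at least $2^{-s-1}c$. The same therefore holds for $E$. ∎

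This proof applies to a bounded scheme in any complete separable metric space. It produces a bounded subscheme $T'$ whose image has positive finite measure.

## 4. The reversal to $\mathsf{ACA}_0$

**Proof of Theorem 1(b).** Work in $\mathsf{RCA}_0$ and let $h:\mathbb N\to\mathbb N$ be injective. By bounded $\Sigma^0_1$ comprehension and $\Sigma^0_1$ bounding, $h(t)\to\infty$. Define
$$n_0=0,\qquad n_t=\max\{n_{t-1}+1,\ \lceil (t-h(t))/s\rceil\}.$$
Let $T$ be the pruned tree of binary strings that vanish outside the positions $n_t$. Then $|T_n|=2^{b(n)}$, where $b(n)=|\{t:n_t<n\}|$. Put $e(n)=b(n)-sn$. The definition of $n_t$ gives
$$e(n_t)\le h(t),\qquad e(n_{t+1})\ge\min\{e(n_t)+1-s,\ h(t+1)-s\}.\tag{1}$$

If $h(t)\ge M$ for all $t>t_0$, induction gives
$$e(n_t)\ge\min\{e(n_{t_0})+(t-t_0)(1-s),\ M-s\}\qquad(t\ge t_0).$$
Also, $e(n)\ge e(n_t)$ when $n_{t-1}<n\le n_t$. Hence $e(n)\to\infty$.

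For a subtree $S\subseteq T$, the rationals $a(L)=|S_L|2^{-b(L)}$ are nonincreasing. If $V$ is a cut of $S$ at level $L$ and $e(|\sigma|)\ge j$ for all $\sigma\in V$, then
$$\sum_{\sigma\in V}2^{-s|\sigma|}\ \ge\ 2^j\sum_{\sigma\in V}2^{-b(|\sigma|)}\ \ge\ 2^ja(L).\tag{2}$$
Taking $S=T$ shows that $T$ has infinite measure.

Now let $S\subseteq T$ have positive finite measure. Finiteness and (2) give $a(L)\to0$. Each level $S_L$ is itself a cut, so positivity gives a rational $c>0$ with $2^{e(L)}a(L)\ge c$ for all $L$.

Let $L(j)$ be least with $a(L(j))<c2^{-j}$. This function is computable from $S$ and $h$. If $t\ge L(j)$, then $n_t\ge L(j)$, so (1) gives
$$c\le 2^{e(n_t)}a(n_t)<c\,2^{h(t)-j}.$$
Thus $h(t)>j$. So $j$ is in the range of $h$ if and only if $h(t)=j$ for some $t<L(j)$, and the range exists.

For the last assertion, let $h$ be a computable injective enumeration of $0'$. Any code for a closed subset of $[T]$ computes a subtree of $T$ representing that subset. ∎

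## 5. Analytic sets in $\mathsf{ATR}_0$

This section takes place in $\mathsf{ATR}_0$. The classical proofs compare outer measures of analytic sets. Here such numbers need not exist: for Lebesgue measure their existence requires $\Pi^1_1$-comprehension [AKY]. We instead build covers explicitly by transfinite recursion. Within the constructions, choices are made by least witnesses or by the fixed rule for convergent subsequences, so they are uniformly arithmetical.

A *bar* is a set $G\subseteq\mathbb N^{<\mathbb N}$ containing an initial segment of every $g\in\mathbb N^{\mathbb N}$. The sequences with no proper initial segment in $G$ form a well-founded tree $R(G)$. Its leaves lie in $G$, and each other node $u$ has all the children $u^\frown i$. We may recurse on $R(G)$ along its Kleene–Brouwer order [S, V.1].

Say that $z$ *obeys* $u$ if $z(i)\le u(i)$ for all $i<|u|$. A path that obeys $u$ also obeys $u^\frown i$ for almost all $i$. For a scheme $T$, let $T^u$ be the finite set of nodes of length $|u|$ that obey $u$.

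### 5.1. A capacitability lemma

Let $\mathcal A$ be the countable algebra of subsets of $D$ generated by the traces of balls. Let $\lambda:\mathcal A\to[0,\infty)$ be monotone and *submodular*, that is,
$$\lambda(P\cup Q)+\lambda(P\cap Q)\le\lambda(P)+\lambda(Q).$$

Write $P\ll Q$ if, for some $\eta>0$, the set $Q$ contains the $\eta$-neighbourhood of $P$ in $D$. A *chain* is a sequence $O=(P_i)$ in $\mathcal A$ with $P_i\ll P_{i+1}$. Put $\lambda(O)=\sup_i\lambda(P_i)$. The chain *contains* $x\in X$ if some $P_i$ includes all points of $D$ sufficiently close to $x$.

The ball $B(p,r)$ is represented by the chain $(B(p,r-2^{-i})\cap D)_i$. Termwise finite unions and intersections of chains are chains, and $\lambda$ is submodular on chains.

For a scheme $T$ and nonempty $u$, put
$$N(T,u)=D\cap\bigcup_{\sigma\in T^u}B(x_\sigma,2^{1-|u|}).$$

**Lemma 5.** Let $(b_l)$ be a sequence of reals. Suppose that for every $l$ and $g$ there is $n\ge1$ with $\lambda(N(T,g|n))\le b_l$. Then there is a sequence of chains $O^l$, each containing all of $\pi[T]$, with $\lambda(O^l)\le b_l+2^{-l}$.

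*Proof.* First suppose we are given $\eta>0$ and chains $O_k$ with $\lambda(O_k)\le b$. We define arithmetically a chain $O$ with $\lambda(O)\le b+\eta$ that contains every point lying in almost all $O_k$.

Let $a_k=\inf_{j\ge k}\lambda(O_k\cap\dots\cap O_j)\le b$. Choose $j_0<j_1<\cdots$ so that $V_k=O_k\cap\dots\cap O_{j_k}$ satisfies $\lambda(V_k)\le a_k+\eta2^{-k-1}$. Put $W_k=V_0\cup\dots\cup V_k$. Termwise, $W_k\cap V_{k+1}$ includes $O_k\cap\dots\cap O_{j_{k+1}}$. Submodularity therefore gives
$$\lambda(W_{k+1})\le\lambda(W_k)+\lambda(V_{k+1})-a_k .$$
By induction, $\lambda(W_k)\le a_k+\eta(1-2^{-k-1})$. The chain $O$ whose $k$th term is the $k$th term of $W_k$ is as required.

Now $G_l=\{u\ne\varnothing:\lambda(N(T,u))\le b_l\}$ is a bar. We assign to each $u\in R(G_l)$ a chain of size at most $b_l+2^{-l-|u|}$. At a leaf, take the union of the chains of the balls defining $N(T,u)$. At any other node, apply the construction above to the chains of its children, with $\eta=2^{-l-|u|-1}$.

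For each fixed path $z$ of $T$, arithmetical transfinite induction shows that the chain at $u$ contains $\pi(z)$ whenever $z$ obeys $u$. Let $O^l$ be the chain at the root. A single recursion on the disjoint sum of the trees $R(G_l)$ handles all $l$. ∎

### 5.2. Proof of (i) ⇒ (ii)

By Section 3, it suffices to prove the following.

**Proposition 6.** Let $T$ be a scheme. If $\pi[T^g]$ is null for every $g$, then $\pi[T]$ is null.

*Proof.* Fix a positive $\varepsilon<5^{-s}/2$. We construct a cover of weight at most $(5^s+17^s+2)\varepsilon$.

**Step 1: limits of covers.** An *array* consists of natural numbers $\kappa_n$, for $n\geq1$, with $\sum_n\kappa_n2^{-sn}\le\varepsilon$, together with possibly empty cells $C_{n,i}$ of level $n$, for $i<\kappa_n$. Code an array by the numbers $\kappa_n$ and the truth values of "$\sigma\in C_{n,i}$". Arrays then form a closed subset of a countable product of finite sets.

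The *ball of* a nonempty cell of level $n$ is $B(x_\sigma,5\cdot2^{-n})$, where $\sigma$ is its least node. It contains $\pi(z)$ for every path $z$ covered by the cell.

Let $G$ be the set of $u$ such that $T^u$ is covered by finitely many finite cells of total weight at most $\varepsilon$. By the hypothesis and Lemma 1, $G$ is a bar. Define arrays $C^u$ for $u\in R(G)$ by recursion. At a leaf, take such a finite family. At any other node, choose a convergent subsequence $(C^{u,j})_j$ of $(C^{u^\frown i})_i$, and let $C^u$ be its limit.

Say that a path $z$ *escapes at* $u$ if $C^{u,j}$ covers $z$ for almost all $j$, but $C^u$ does not.

Every path $z$ not covered by $C^\varnothing$ escapes somewhere. To see this, consider the nodes $u$ such that $z$ obeys $u$ and $C^u$ does not cover $z$. The root is such a node, and no leaf is. By well-foundedness, one such node has no child of the same kind, and $z$ escapes there.

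Put the balls of $C^\varnothing$ into our cover. They have weight at most $5^s\varepsilon$.

**Step 2: escaping points have fine covers.** Fix a non-leaf $u$ and write $C^j=C^{u,j}$. A *slot* of level $n$ is a pair $a=(n,i)$ with $i<\kappa_n$, where $\kappa_n$ comes from $C^u$. Put $r_a=5\cdot2^{-n}$, so that $\sum_a r_a^s<\infty$. Let $p_a^j$ be the centre of the ball of $C^j_{n,i}$, or a fixed point of $D$ if that cell is empty or absent.

Say that $(a,j)$ *touches* $(b,j')$ if $d(p_a^j,p_b^{j'})\le r_a+r_b$. Pass to a subsequence so that, for all $a,b,j$, the truth value of this relation is eventually constant in $j'$. Pass to a further subsequence so that, for all $a,b$, this eventual value is eventually constant in $j$. Write $a\to b$ if the resulting value is "true".

Call $a$ *anchored* if some $q_a\in D$ satisfies $d(q_a,p_a^j)\le4r_a$ for almost all $j$. If $a\to b$, then $a$ or $b$ is anchored:

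* If $r_a\le r_b$, take $q_b=p_a^j$ for one large $j$.
* If $r_b\le r_a$, then for all large $j_1,j_2$, both $(a,j_1)$ and $(a,j_2)$ touch a common $(b,j')$. So $d(p_a^{j_1},p_a^{j_2})\le4r_a$, and we take $q_a=p_a^{j_1}$.

For each $m$, choose first $j\ge m$ and then $j'\ge m$ so large that:

* $C^j$ and $C^{j'}$ have the same numbers $\kappa_n$ as $C^u$ for $n<m$;
* $p_a^j$ and $p_a^{j'}$ are within $4r_a$ of $q_a$ for all anchored slots $a$ of level less than $m$;
* for slots $a,b$ of level less than $m$, $(a,j)$ touches $(b,j')$ only if $a\to b$.

Let $V_{u,m}$ consist of the balls of the cells of level at least $m$ in $C^j$ and $C^{j'}$. It has mesh at most $5\cdot2^{-m}$ and weight at most $2\cdot5^s\varepsilon<1$.

Suppose $z$ escapes at $u$, and $V_{u,m}$ misses $\pi(z)$ for infinitely many $m$. For each large such $m$, the path $z$ is covered by a slot $a$ of $C^j$ and a slot $b$ of $C^{j'}$, both of level less than $m$. These touch. Hence one of them, say $c$, is anchored, and $\pi(z)\in B(q_c,5r_c)$. Since $C^u$ does not cover $z$, any fixed slot covers $z$ in only finitely many of the arrays. So the level of $c$ tends to infinity with $m$.

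Identify $u$ with its numerical code. Choose $n(u)$ so that the balls $B(q_c,5r_c)$, for anchored $c$ of level at least $n(u)$, have weight at most $\varepsilon2^{-u-1}$. Add these balls to our cover for all $u$, at total cost at most $\varepsilon$. Every point $x\in\pi[T]$ that is still uncovered now satisfies:
$$\text{for some }u,\quad V_{u,m}\text{ covers }x\text{ for almost all }m.\tag{3}$$

**Step 3: a limit measure.** For $P\in\mathcal A$, let $\lambda_{u,m}(P)$ be the weight of the balls in $V_{u,m}$ with centre in $P$. Pass to a subsequence of the $m$'s, and renumber, so that $\lambda_u(P)=\lim_m\lambda_{u,m}(P)$ exists for all $u$ and $P$. This preserves (3) and the bounds on mesh and weight. The function
$$\lambda=\sum_u2^{-u-1}\lambda_u$$
is finitely additive on $\mathcal A$, and $\lambda(D)\le1$.

For a nonempty node $\tau$, put $B_\tau=D\cap B(x_\tau,8\cdot2^{-|\tau|})$. Call $\tau$ *dense* if $\lambda(B_\tau)>2^{-s|\tau|}/\varepsilon$. Go through the dense nodes in order of length and then code, which is a recursion of length at most $\omega^2$. Keep $\tau$ if $B_\tau$ is disjoint from $B_{\tau'}$ for all previously kept $\tau'$. By additivity, the kept nodes satisfy $\sum2^{-s|\tau|}\le\varepsilon$.

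If $z$ passes through a dense node $\tau$, then $B_\tau$ meets $B_{\tau'}$ for a kept $\tau'$ with $|\tau'|\le|\tau|$. So $\pi(z)\in B(x_{\tau'},17\cdot2^{-|\tau'|})$. Add these balls for all kept $\tau'$, at cost at most $17^s\varepsilon$.

It remains to consider the subtree $T'$ of nodes with no dense initial segment. Given $g$ and $l$, Lemma 1 covers some level $n\ge1$ of $(T')^g$ by nonempty cells of $T'$ of total weight at most $\varepsilon2^{-l}$. Choose one node $\tau$ from each cell. If that cell covers a node $\sigma$ of length $n$, then $D\cap B(x_\sigma,2^{1-n})\subseteq B_\tau$. Since no such $\tau$ is dense,
$$\lambda(N(T',g|n))\le2^{-l}.$$
By Lemma 5, there is a sequence of chains $O^l$ containing $\pi[T']$ with $\lambda(O^l)\le2^{1-l}$.

**Step 4: from small $\lambda$-measure to small covers.** Fix $u$ and $l$. Write $O^l=(P_i)$ and put $P_{-1}=P_{-2}=\varnothing$. Let $\eta_i$ witness $P_i\ll P_{i+1}$, and put $Q_i=P_{i+1}\setminus P_{i-2}$. By additivity,
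$$\sum_{i\ge0}\lambda_u(Q_i)\le3\sup_i\lambda_u(P_i)\le3\cdot2^{u+2-l}.$$
For each $i\ge0$, choose $m_i\ge l$ so that $V_{u,m_i}$ has mesh less than $\frac12\min\{\eta_i,\eta_{i-2}\}$ and
$$\lambda_{u,m_i}(Q_i)\le\lambda_u(Q_i)+2^{-l-i}.$$
Let $U_{u,l}$ consist, for all $i$, of the balls of $V_{u,m_i}$ with centre in $Q_i$. Its weight is at most $2^{u+4-l}$.

We claim that $U_{u,l}$ covers every $x\in\pi[T']$ that is covered by $V_{u,m}$ for all $m\ge l$. Let $i$ be least with $x\in\overline{P_i}$, and take a ball $B(p,r)\ni x$ from $V_{u,m_i}$. The mesh bound gives $p\in P_{i+1}$. It also gives $p\notin P_{i-2}$, since otherwise $x\in\overline{P_{i-1}}$. So $p\in Q_i$, proving the claim.

Finally, choose $l(u)$ with $2^{u+5-l(u)}\le\varepsilon2^{-u-1}$. Add all the families $U_{u,l}$ with $l\ge l(u)$, at total cost at most $\varepsilon$. By (3) and the claim, all of $\pi[T]$ is now covered. ∎

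### 5.3. Proof of (i) ⇒ (iii)

Let $A=\pi[T]\subseteq2^{\mathbb N}$ and $\mathcal H^s(A)>a$. Choose $b>a$, $k$ and $l$ so that every cover of $A$ by cylinders of length at least $k$ has weight greater than $b+2^{-l}$.

Identify $\mathcal A$ with the clopen algebra. Let $\lambda(P)$ be the least weight of a finite cover of $P$ by such cylinders. The minimum exists because $s<1$, so subdividing a cylinder never lowers the weight. The function $\lambda$ is submodular. Indeed, given optimal covers of $P$ and $Q$, one copy of each maximal cylinder among them covers $P\cup Q$, and the remaining cylinders cover $P\cap Q$.

Call $\sigma$ *saturated for* $P$ if $|\sigma|\ge k$ and $\lambda(P\cap[\sigma])=2^{-s|\sigma|}$. Every member of an optimal cover of $P$ is saturated. The members extending a minimal saturated $\sigma$ cover $P\cap[\sigma]$, so they weigh at least $2^{-s|\sigma|}$. Thus the minimal saturated strings cover $P$ with weight at most $\lambda(P)$.

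Saturation persists as $P$ grows. For a chain $O=(P_i)$, consider the strings that are minimal among those saturated for some $P_i$. They cover every point of $O$. Any finitely many of them are minimal saturated strings for a single $P_i$, so their total weight is at most $\lambda(O)$.

Consequently, no chain containing $A$ has size at most $b+2^{-l}$. By Lemma 5, there is $g$ with $\lambda(N(T,g|n))>b$ for all $n\ge1$. By König's lemma, every clopen superset of $K=\pi[T^g]$ includes $N(T,g|n)$ for large $n$. So every cover of the compact set $K$ by cylinders of length at least $k$ has weight greater than $b$.

If $K$ has finite measure, take $E=K$. Otherwise apply Theorem 1(a). ∎

## 6. The reversal to $\mathsf{ATR}_0$

Each of (ii) and (iii) implies (iv). Closed sets are $G_\delta$, so over $\mathsf{WKL}_0$ statement (iv) implies $\mathsf{ACA}_0$ by Theorem 1(b). The next proposition therefore completes the proof of Theorem 2.

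**Proposition 7** ($\mathsf{ACA}_0$). Fix a rational $s\in(0,1)$. If every $G_\delta$ subset of $2^{\mathbb N}$ of infinite $\mathcal H^s$-measure has a closed subset of positive measure, then $\mathsf{ATR}_0$ holds.

*Proof.* Let $(S_i)$ be a sequence of trees with at most one path each, and put
$$T=\{\varnothing\}\cup\{\langle i\rangle^\frown\sigma:\sigma\in S_i\}.$$
We will find a function $g$ that eventually dominates every path of $T$. By König's lemma, $S_i$ then has a path if and only if, for some $j$, the tree $T^{g+j}$ is infinite above $\langle i\rangle$. This condition is arithmetical, so the set of such $i$ exists, and $\mathsf{ATR}_0$ follows.

**The set.** Choose $q$ with $1-1/q>s$. Call the positions congruent to $-1$ modulo $q$ *coding* positions, and the others *free*. There are $\varphi(L)=L-\lfloor L/q\rfloor\ge sL$ free positions below $L$. Let $\ell(v,n)$ be the least multiple $\ell$ of $q$ with $s\ell\ge\varphi(v)+n$. Then
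$$s\,\ell(v,n)\le\varphi(v)+n+q,\qquad \ell(v,n)>v\quad(n\ge1).$$

For $f\in\mathbb N^{\mathbb N}$, let $F_f$ be the set of $x\in2^{\mathbb N}$ whose coding bits spell $0^{f(0)}10^{f(1)}1\cdots$. Let $N_f$ be the set of $x\in F_f$ such that, for infinitely many $n$, all free bits of $x$ in the interval $[f(n),\ell(f(n),n))$ vanish.

The points of $F_f$ satisfying the $n$th condition are covered by $2^{\varphi(f(n))}$ cylinders of length $\ell(f(n),n)$. These have total weight at most $2^{-n}$, so $N_f$ is null. Put
$$A=\bigcup_{f\in[T]}N_f .$$
The function $f$ can be read continuously from the coding bits of $x$, provided infinitely many of them are $1$. Hence $A$ is $G_\delta$.

Every closed $E\subseteq A$ is null. Indeed, by compactness, the position of the $n$th coding $1$ is bounded on $E$, and a bound is arithmetically definable from $n$. So all functions coded by points of $E$ lie in a single $[T^b]$. This tree has at most one path above each $\langle i\rangle$ with $i\le b(0)$, and $\mathsf{ACA}_0$ lists these paths. Thus $E$ lies in a finite union of sets $N_f$, and the explicit covers above show that $E$ is null.

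By hypothesis, $A$ therefore has finite measure, with some bound $M$. Choose a positive multiple $L$ of $q$ with $2^{\varphi(L)}>M2^{sL}$. Choose a cover $U$ of $A$ by strings of length at least $L$, with weight at most $M$.

**The dominating function.** Put
$$y(\sigma)=2^{s|\sigma|}\sum\{2^{-s|\rho|}:\rho\in U,\ \rho\supseteq\sigma\}.$$
Call $\sigma$ *good* if $q$ divides $|\sigma|$, no proper initial segment of $\sigma$ is in $U$, and $y(\sigma)<1$. A good string is not itself in $U$.

For any $f$, there are $2^{\varphi(L)}$ strings of length $L$ compatible with $F_f$. Their $y$-values sum to at most $M2^{sL}$, so one of them is good.

Let $t(v)$ be the weight of the strings in $U$ longer than $v$. It decreases to $0$. Let $g(n)$ be the least $v\ge n$ such that
$$t(v)\,2^{2n+q}<1-y(\sigma)\quad\text{for all good }\sigma\text{ with }|\sigma|\le n.$$

*Claim.* Let $\sigma$ be good and compatible with $F_f$. Suppose $n>|\sigma|$ and $v=f(n)\ge g(n)$, and put $\ell=\ell(v,n)$. Then $\sigma$ has a good extension of length $\ell$, compatible with $F_f$, whose free bits in $[v,\ell)$ vanish.

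Ignoring goodness, there are $2^{\varphi(v)-\varphi(|\sigma|)}$ candidates, and their restrictions to $v$ are distinct. A candidate $\tau$ that is not good is of one of two kinds.

* It extends some $\rho\in U$ with $\rho\supseteq\sigma$ and $|\rho|\le v$. Since $q$ divides $|\sigma|$, each such $\rho$ excludes a fraction at most $2^{-(\varphi(|\rho|)-\varphi(|\sigma|))}\le2^{-s(|\rho|-|\sigma|)}$ of the candidates. The total fraction is at most $y(\sigma)$.
* The strings of $U$ properly extending $\tau|v$ weigh at least $2^{-s\ell}$. There are at most $t(v)2^{s\ell}$ such candidates, which is a fraction at most $t(v)2^{2n+q}$.

The two fractions sum to less than $1$. This proves the claim.

Suppose $f\in[T]$ and $f(n)\ge g(n)$ for infinitely many $n$. Start from a good string of length $L$ compatible with $F_f$, and apply the claim repeatedly. The result is a point of $N_f\subseteq A$ with no initial segment in $U$, a contradiction. So $g$ eventually dominates every path of $T$. ∎
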